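\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{quest}[thm]{Question}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title{The stable range for hard cubes in a box}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to constants depending only on $d$, the connectivity of the inclusion of the configuration space of $n$ hard unit cubes in a $d$-dimensional box into the configuration space of $n$ points in $\R^d$, for all $d\ge3$, all boxes with integer sides, and all $n$.
If the shortest side has length $h<n$ and the cubes leave $m$ cells empty, then this connectivity has order $\min\{h,m^{(d-1)/d}\}$.
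Thus, in a large box, on the order of $k^{d/(d-1)}$ empty cells are necessary and sufficient for cubes to have the homotopy and homology groups of points through degree $k$.
If the other sides are long and there are enough empty cells, then the connectivity is exactly $(d-1)h-1$.
The proof combines a descent on rightmost cubes with an isoperimetric inequality.
\end{abstract}

\section{Introduction}
We determine how much empty space a $d$-dimensional sliding puzzle needs for its pieces to behave like points up to a given degree.
Let $QF_n(B)$ be the ordered configuration space of $n$ unit cubes in a box $B$, and let $F_n(\R^d)$ be the ordered configuration space of $n$ points in $\R^d$.
For $d\ge3$, we show that the connectivity of the inclusion $QF_n(B)\hookrightarrow F_n(\R^d)$ is governed by two quantities: the shortest side of $B$, and the surface area that the empty space would have if it were gathered into one cube.
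To our knowledge, this is the first stable range for hard cubes in dimension at least $3$ that allows more cubes than fit along the shortest side.

\subsection{Cube configuration spaces}
Finitely many small cubes in a large box can imitate any compact family of configurations of points.
As the box fills, some families can no longer be realized and some null-homotopies no longer fit.
For squares in a rectangle, the problem of locating this transition was posed by Alpert, Bauer, Kahle, MacPherson, and Spendlove \cite[Section 1]{ABKMS}, who call it the boundary between the homological gas and liquid regimes, and again by Gonz\'alez, Kahle, and Wawrykow \cite[Question 1.2]{GKW}.
We study its higher-dimensional form.

\begin{quest}\label{main quest}
How long must the sides of a $d$-dimensional box be, and how much of it must be empty, for hard cubes to have the topology of points through degree $k$?
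\end{quest}

Write $[w]=\{1,\dots,w\}$.
A \emph{box} is a set $B=[w_1]\times\cdots\times[w_d]$.
Its elements are \emph{sites}, which we regard as the centers of the unit cubes tiling a Euclidean box.

\begin{defn}
The \emph{ordered configuration space of $n$ unit cubes in $B$} is
\[
QF_n(B):=\Big\{(z_1,\dots,z_n)\in\Big(\prod_{i=1}^d[1,w_i]\Big)^n\ \Big|\ \|z_a-z_b\|_\infty\ge1\text{ for all }a\ne b\Big\}.
\]
The number of \emph{holes} is $m:=|B|-n$.
For $m\ge0$, let $\kappa_n(B)$ be the supremum of those $k$ for which the inclusion $QF_n(B)\hookrightarrow F_n(\R^d)$ is $k$-connected.
\end{defn}

A $k$-connected map induces isomorphisms on homotopy and homology groups in degrees below $k$ and surjections in degree $k$.
The inclusion is equivariant for the free actions of the symmetric group $S_n$, so the induced map of unordered configuration spaces has the same connectivity.

\subsection{Main results}
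If $n$ is at most the shortest side of $B$, then the inclusion is a homotopy equivalence (Proposition~\ref{few cubes}).
Our first theorem answers Question~\ref{main quest}, up to constant factors, in every other case.
Set $\gamma_d:=2d^5\,3^{2d+8}$; we have made no effort to optimize this constant.

\begin{thm}\label{main}
Let $d\ge3$, let $B$ be a box with shortest side $h$, and let $h<n\le|B|$.
If $m=|B|-n$ and $\mu=\min\{h,\,m^{(d-1)/d}\}$, then
\[
\frac{\mu}{2\gamma_d}-1\ \le\ \kappa_n(B)\ \le\ (2d)^d\mu.
\]
Moreover, the inclusion fails to induce an isomorphism on integral homology in some degree at most $(2d)^d\mu$.
\end{thm}

The lower bound comes from a stability theorem in which one side is allowed to be short.

\begin{thm}\label{stability}
Let $d\ge3$ and $k\ge0$.
If
\[
w_1,\dots,w_{d-1}\ge\gamma_d(k+1),\qquad w_d\ge\max\Big\{2,\frac{k+1}{d-1}\Big\},\qquad |B|-n\ge\gamma_d(k+1)^{d/(d-1)},
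\]
then the inclusion $QF_n(B)\hookrightarrow F_n(\R^d)$ is $k$-connected.
\end{thm}

The number of holes required does not depend on $n$ or on the size of the box.
It is also smaller than the planar theory suggests.
The usual representative of a wheel class on $j+1$ cubes has degree $(d-1)j$ and sweeps out a cube of side $j+1$, so an argument that makes room for these representatives would ask for about $k^d$ holes.
The next theorem shows that the exponent $d/(d-1)$ and the inequality $(d-1)w_d\ge k+1$ cannot be improved.

\begin{thm}\label{sharpness}
Let $d\ge3$, let $B$ be a box with shortest side $h$, and let $m=|B|-n\ge0$.
\begin{enumerate}
\item[(i)] If $n>h$, then $H_{(d-1)h}\big(QF_n(B)\big)\to H_{(d-1)h}\big(F_n(\R^d)\big)$ is not surjective.
\item[(ii)] Define $p\ge0$ by $\binom{p+d-1}{d}\le m<\binom{p+d}{d}$, and put $j=m-\binom{p+d-2}{d}$.
Then $j<2(p+1)^{d-1}$, and if $h\ge2p+3$, then $H_j\big(QF_n(B)\big)\to H_j\big(F_n(\R^d)\big)$ is not injective.
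\end{enumerate}
\end{thm}

Taking $k=(d-1)h-1$ in Theorem~\ref{stability} and applying Theorem~\ref{sharpness}(i) gives an exact answer for flat boxes.

\begin{cor}\label{exact}
Let $d\ge3$ and $n>w_d=h\ge2$.
If the other sides are at least $\gamma_d(d-1)h$ and $m\ge\gamma_d\big((d-1)h\big)^{d/(d-1)}$, then $\kappa_n(B)=(d-1)h-1$.
\end{cor}

Since $F_n(\R^d)$ is $(d-2)$-connected, the case $k=d-1$ gives the higher-dimensional counterpart of the identification of square-section braid groups.

\begin{cor}
For $d\ge3$, there is a constant such that, whenever all sides of $B$ and the number of holes exceed it, $QF_n(B)$ is $(d-2)$-connected and $\pi_1\big(QF_n(B)/S_n\big)\cong S_n$.
\end{cor}

\subsection{A short history of square and cube configurations}
\emph{Disks and spheres:}
Diaconis drew attention to the topology of hard disk configuration spaces in \cite{Dia}.
Baryshnikov, Bubenik, and Kahle developed a Morse theory for hard spheres in a box and located the first change in topology, which occurs when all of the spheres can form a chain across the box \cite{BBK}.
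Alpert, Kahle, and MacPherson showed that disks in a strip of height $h$ have the homology of points in degrees at most $h-2$ \cite{AKMstrip}.

\emph{Squares:}
Plachta proved that $n$ squares in a $w$ by $h$ rectangle have the homotopy type of points when $n\le w,h$ \cite{Pla}.
A cubical model for all $n$, of the kind introduced by Abrams for graphs \cite{Abr}, was found in \cite{ABKMS}, and Wawrykow gave such models for surfaces \cite{Waw}.
Alpert, Kahle, and MacPherson constructed large families of unstable classes, and they conjectured that $H_k$ is stable once $w,h\ge k+2$ and there are $(k+1)(k+2)$ holes \cite[Conjecture 6]{AKM}.
Gonz\'alez, Kahle, and Wawrykow proved that $H_k$ is stable if $w\ge h\ge k+2$ and there are at least $\max\{(k+1)(k+2),hk+2\}$ holes \cite[Theorem 1.3]{GKW}.
In the unordered setting, Pham, Wawrykow, and Zweiback proved that three holes suffice for $H_1$ when $w,h\ge3$ \cite{PWZ}.
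These results for squares are all two-dimensional, and we do not treat $d=2$ here.

\subsection{Proof strategy and outline of the paper}
Our starting point is the method of \cite{PWZ}, which builds on \cite{GKW}.
There, one widens the rectangle a column at a time and resolves the configuration space by its rightmost squares.
Their possible positions are compared by sliding squares at the right end of the rectangle, and a descent lemma lowers the number of marked squares one at a time.

We keep this plan, with two changes.
First, we mark holes instead of pieces: we cover by the subcomplexes in which a given site is vacant, and we descend on the number of marked sites.
Second, we do not remove cubes until only a small region remains, since that region would need to have volume about $k^d$.
Instead, we show that a $k$-parameter family can be deformed so that a prescribed layer always contains a hole.
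The only obstruction is a wall of moving cubes that shields all of the holes, and an isoperimetric inequality shows that such a wall uses more than $k$ parameters.
The descent then carries this hole to the rightmost cube.

In Section~\ref{models} we set up a discrete model and treat the infinite slab, adapting results of \cite{ABKMS} and \cite{AKMstrip} to dimension $d$.
In Section~\ref{layer section} we find a hole in a layer.
The matching used there preserves the apex of a cell, as does the one in \cite[Section 4]{ABKMS}, but our apex is defined by a different height function.
In Section~\ref{descent section} we prove the descent lemma and Theorem~\ref{stability}.
In Section~\ref{sharp section} we prove Theorem~\ref{sharpness}, by stacking copies of the planar triangular cycle of \cite{AKM}, and we deduce Theorem~\ref{main}.
Section~\ref{future} collects the questions that remain.

\section{Two models}\label{models}
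In this section, we replace $QF_n(B)$ with a cube complex, and we compare cubes in an infinite slab with points.
We begin with our conventions.

A pair $(X,A)$ is \emph{$j$-connected} if every map $(D^i,S^{i-1})\to(X,A)$ with $0\le i\le j$ is homotopic, relative to $S^{i-1}$, to a map into $A$.
Every pair is $(-1)$-connected.
We use the following standard facts about CW pairs; see \cite[Section 4.1]{Hat}.
\begin{enumerate}
\item[(C1)] Let $A\subset Y\subset X$.
If $(X,Y)$ and $(Y,A)$ are $j$-connected, then so is $(X,A)$.
If $(X,A)$ is $j$-connected and $(Y,A)$ is $(j-1)$-connected, then $(X,Y)$ is $j$-connected.
\item[(C2)] If $A$ and $Y$ are subcomplexes and $(Y,Y\cap A)$ is $j$-connected, then so is $(A\cup Y,A)$.
\item[(C3)] If $(X,A)$ is $j$-connected, then $(D^i\times X,\ \partial D^i\times X\cup D^i\times A)$ is $(i+j)$-connected.
\end{enumerate}

\subsection{The discrete model}
A \emph{block} is a subset of $\Z^d$ that is a product of sets of the form $\{t\}$ or $\{t,t+1\}$.
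Its \emph{dimension} is the number of factors of the second kind, and we identify a block with its convex hull when convenient.
An \emph{edge} is a $1$-dimensional block, and its two sites are \emph{adjacent}.

\begin{defn}
For a finite set $\Omega\subset\Z^d$, let $DF_n(\Omega)$ be the cube complex whose cells are the products $F_1\times\cdots\times F_n$ of pairwise disjoint blocks contained in $\Omega$.
In such a cell, a site is \emph{covered} if it lies in some $F_a$, and it is \emph{vacant} otherwise.
For $P\subset\Omega$, set
\[
V_n(\Omega;P):=\bigcup_{s\in P}DF_n(\Omega-s).
\]
This is the subcomplex of cells in which some site of $P$ is vacant.
\end{defn}

Here $\Omega-s$ and $\Omega-F$ denote set differences.
If $F\subset\Omega$ is a block and $Y\subset DF_{n-1}(\Omega-F)$ is a subcomplex, we write $F\times_aY$ for the copy of $F\times Y$ in $DF_n(\Omega)$ in which cube $a$ lies in $F$.
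By convention, $DF_0(\Omega)$ is a point and $DF_{-1}(\Omega)$ is empty.
The planar case of the next proposition is \cite[Theorem 3.5]{ABKMS}.

\begin{prop}\label{discrete}
The inclusion $DF_n(B)\hookrightarrow QF_n(B)$ is a homotopy equivalence.
It has a homotopy inverse $\rho$ given by applying, in each coordinate, a monotone map that carries every interval $[t,t+1]$ with $t\in\Z$ onto itself.
\end{prop}

\begin{proof}
For each integer $t\ge1$, let $\rho$ equal $t$ on $[t,t+2^{-t-1}]$, equal $t+1$ on $[t+2^{-t},t+1]$, and be linear in between.
We claim that
\[
x\ge1\ \text{ and }\ x'\ge x+1\quad\Longrightarrow\quad\lceil\rho(x)\rceil<\lfloor\rho(x')\rfloor.
\]
Write $\lceil\rho(x)\rceil=t+1$.
If $t=0$, then $\rho(x')\ge2$.
If $t\ge1$, then $x>t+2^{-t-1}$, so $x'>(t+1)+2^{-(t+1)}$ and $\rho(x')\ge t+2$.
This proves the claim.

It follows that applying $\rho$ in all coordinates maps $QF_n(B)$ into $DF_n(B)$.
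It also follows that $\rho(x')-\rho(x)\ge1$ whenever $x'-x\ge1$, so the straight-line homotopy from the identity to $\rho$ stays in $QF_n(B)$.
This homotopy preserves every closed cell of $DF_n(B)$.
\end{proof}

\subsection{Boxes with long sides}
Let $QF_n(\mathbb S_h)$ be the space of $n$-tuples in the slab $\mathbb S_h:=\R^{d-1}\times[1,h]$ whose pairwise $\ell^\infty$-distances are at least $1$.
We follow the approach of \cite[Section 3]{AKMstrip} to the strip.

\begin{prop}\label{slab}
The inclusion $QF_n(\mathbb S_h)\hookrightarrow F_n(\R^d)$ is $\big((d-1)h-1\big)$-connected.
\end{prop}

\begin{proof}
Write $z_a=(u_a,v_a)\in\R^{d-1}\times\R$, and let $U\subset F_n(\R^d)$ consist of the configurations in which no $h+1$ of the $u_a$ coincide.
Its complement is a finite union of closed submanifolds of codimension $(d-1)h$, so $\big(F_n(\R^d),U\big)$ is $\big((d-1)h-1\big)$-connected by general position.
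It suffices to show that $QF_n(\mathbb S_h)\hookrightarrow U$ is a homotopy equivalence.

For $\zeta\in U$, let $r_a(\zeta)\in[h]$ be the rank of $v_a$ among the points of $\zeta$ that lie on the same vertical line as point $a$.
Choose $\lambda_\zeta\ge1$ and a neighborhood $N_\zeta\subset U$ of $\zeta$ on which the following hold.
If $a$ and $b$ lie on different vertical lines in $\zeta$, then $\lambda_\zeta\|u_a-u_b\|_\infty\ge1$.
If they lie on the same vertical line in $\zeta$, then $v_a-v_b$ has the same sign as in $\zeta$.
Take a locally finite partition of unity $\{\psi_\zeta\}$ subordinate to this cover, and a continuous function $\lambda\ge1$ that is at least $\lambda_\zeta$ on the support of $\psi_\zeta$.
Put $v'_a=\sum_\zeta\psi_\zeta\,r_a(\zeta)\in[1,h]$.
Whenever $\lambda\|u_a-u_b\|_\infty<1$, the difference $v'_a-v'_b$ has the same sign as $v_a-v_b$ and has absolute value at least $1$.

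Now scale all of the $u_a$ by a factor growing from $1$ to $\lambda$, and then move each $v_a$ linearly to $v'_a$.
This homotopy stays in $U$, ends in $QF_n(\mathbb S_h)$, and preserves $QF_n(\mathbb S_h)$.
\end{proof}

The last proposition of this section disposes of the case left out of Theorem~\ref{main}; compare \cite{Pla}.

\begin{prop}\label{few cubes}
If every side of $B$ is at least $n$, then $QF_n(B)\hookrightarrow F_n(\R^d)$ is a homotopy equivalence.
\end{prop}

\begin{proof}
A \emph{pattern} chooses, for each pair of labels, an order $(a,b)$ and a direction $i$.
The inequalities $z_{b,i}-z_{a,i}>0$ of a pattern define an open convex subset of $F_n(\R^d)$, and the inequalities $z_{b,i}-z_{a,i}\ge1$ define a polytope in $QF_n(B)$.
These sets cover the two spaces.
In either cover, a family of sets has nonempty intersection exactly when, in each direction, its inequalities contain no directed cycle; for the polytopes this uses $w_i\ge n$.
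The inclusion is thus a homotopy equivalence on every intersection, and hence on the unions by the nerve theorem.
\end{proof}

\section{Finding a hole in a layer}\label{layer section}
In this section, we show that a family with at most $k$ parameters can be deformed so that a prescribed layer always contains a hole.
This is the only place where the number of holes is used.

Throughout Sections~\ref{layer section} and~\ref{descent section}, we fix $d\ge3$, $k\ge0$, and a box $B$ whose sides satisfy the hypotheses of Theorem~\ref{stability}.
Every number of cubes that we consider is at most $|B|-\gamma_d(k+1)^{d/(d-1)}$.
Write
\[
w=w_1,\qquad K=[w_2]\times\cdots\times[w_d],\qquad B=[w]\times K,\qquad B^+=[w+1]\times K.
\]
The \emph{level} of a site is its first coordinate, which we picture as increasing to the right, and \emph{layer $\ell$} is $\{\ell\}\times K$.
A \emph{region} is a subset $\Omega\subset B^+$, and its \emph{defect} is $\delta(\Omega):=|B\setminus\Omega|$.

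\begin{lem}\label{layer lemma}
Let $\Omega$ be a region with $\delta(\Omega)\le2^{d+1}(k+1)$, and let $\ell\in[w]$.
If $P\subset\Omega$ contains every site of $\Omega$ in layer $\ell$, then $\big(DF_n(\Omega),V_n(\Omega;P)\big)$ is $k$-connected.
\end{lem}

For the proof, set
\[
\alpha:=3^{d+4}d^2,\qquad\beta:=2^{d+2}(k+1),
\]
so that $\gamma_d=2d\alpha^2$.

\subsection{An isoperimetric inequality}
For $E\subset B$, let $\partial E$ be the set of edges of $B$ that have exactly one site in $E$.
Let $\pi_i$ be the projection that forgets the $i$-th coordinate.
We use the Loomis--Whitney inequality \cite{LW}, which states that $|E|^{d-1}\le\prod_{i=1}^d|\pi_iE|$.

\begin{prop}\label{isoperimetry}
If $E\subset B$ has at least $\gamma_d(k+1)^{d/(d-1)}$ sites, at most $\beta$ of which are in layer $\ell$, then $|\partial E|+\beta\ge\alpha(k+1)$.
\end{prop}

\begin{proof}
Put $L=\alpha(k+1)$, and suppose that $|\partial E|+\beta<L$.
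A line of $B$ in direction $1$ that meets $E$ either meets $E$ in layer $\ell$ or contains an edge of $\partial E$.
Hence $|\pi_1E|<L$.
For $2\le i\le d-1$, no line in direction $i$ is contained in $E$, since such a line would give $|\pi_1E|\ge w_i\ge L$.
So every line in direction $i$ that meets $E$ contains an edge of $\partial E$, and $|\pi_iE|<L$.
At most $|E|/w_d$ lines in direction $d$ are contained in $E$, so $|\pi_dE|<L+|E|/w_d$.
Therefore
\[
|E|^{d-1}<L^{d-1}\big(L+|E|/w_d\big).
\]
If $|E|\le Lw_d$, then $|E|^{d-1}<2L^d$, so $|E|<2\alpha^2(k+1)^{d/(d-1)}$.
If $|E|>Lw_d$, then $w_d\ge(k+1)/(d-1)$ gives $|E|^{d-2}<2L^{d-1}/w_d\le2d\alpha L^{d-2}$, so $|E|<2d\alpha^2(k+1)$.
Both conclusions contradict the assumed size of $E$.
\end{proof}

Next, we orient the edges so that a definite fraction of $\partial E$ points into $E$.
A linear height function would not do, since a long column of holes along an edge of the box could then have only one inward edge.
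We therefore reverse the sideways slope from each layer to the next.
Choose $M>2(w_2+\cdots+w_d)$, and define $\phi\colon B^+\to\R$ by
\[
\phi(x):=-M|x_1-\ell|+(-1)^{x_1}(x_2+\cdots+x_d).
\]
On every block, $\phi$ attains its maximum at a unique site.
Call an edge of $\partial E$ \emph{descending} if its site in $E$ has the smaller value of $\phi$, and \emph{ascending} otherwise.

\begin{prop}\label{descending}
If $E\subset B$ has at most $\beta$ sites in layer $\ell$, and $N$ edges of $\partial E$ are descending, then $|\partial E|\le8d(N+\beta)$.
\end{prop}

\begin{proof}
Let $\partial_1$ count the edges of $\partial E$ in direction $1$, and let $N_1$ count those that descend.
Along a half-line in direction $\pm e_1$ that starts in layer $\ell$, the function $\phi$ decreases, so descending and ascending edges alternate.
The first of them descends unless the half-line starts in $E$, which happens for at most $2\beta$ half-lines.
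Thus $\partial_1\le2N_1+2\beta$.

Now take an ascending edge $\varepsilon$ in another direction, and translate it to an edge $\varepsilon'$ in an adjacent layer of $B$.
If neither of the two edges joining $\varepsilon$ to $\varepsilon'$ is in $\partial E$, then $\varepsilon'$ is descending, because the sideways slope of $\phi$ has been reversed.
In that case charge $\varepsilon$ to $\varepsilon'$, and otherwise charge it to a joining edge in $\partial E$.
A descending edge is charged at most twice in the first way, and an edge in direction $1$ is charged at most $4(d-1)$ times in the second.
Hence
\[
|\partial E|\le3(N-N_1)+(4d-3)\partial_1\le8d(N+\beta).\qedhere
\]
\end{proof}

\subsection{A matching}
We use the following form of the main theorem of discrete Morse theory \cite{For}, \cite[Chapter 11]{Koz}.
Let $V$ be a subcomplex of a finite regular CW complex $X$.
If the cells outside $V$ admit an acyclic matching that leaves no cell of dimension at most $k$ unmatched, then $(X,V)$ is $k$-connected.

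\begin{proof}[Proof of Lemma~\ref{layer lemma}]
Write $V=V_n(\Omega;P)$.
The \emph{apex} of a cell is the vertex obtained by replacing each block with its site of largest $\phi$.
Fix a vertex $x$ that is the apex of some cell $\sigma\not\subset V$ of dimension at most $k$, and let $T$ be the set of sites occupied in $x$.

\emph{Choosing edges.}
Every site of $P$ is covered in $\sigma$, and at most $k$ blocks of $\sigma$ have positive dimension, so $|P\setminus T|\le2^dk$.
Thus the set $E_0=(B\setminus\Omega)\cup(P\setminus T)$ has at most $\beta$ sites.
The set $E=B\setminus T$ has at least $|B|-n$ sites, and those in layer $\ell$ belong to $E_0$.
By Propositions~\ref{isoperimetry} and~\ref{descending}, it has at least $\alpha(k+1)/(8d)-2\beta$ descending edges.
Discard the at most $2d\beta$ edges that meet $E_0$.
The number that remain is at least
\[
\frac{\alpha(k+1)}{8d}-(2d+2)\beta\ \ge\ (10d\,3^d-4d\,3^d)(k+1)=6d\,3^d(k+1).
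\]
At most $8d\,3^{d-1}$ edges come within $\ell^\infty$-distance $1$ of a given edge.
We can therefore choose edges $\varepsilon_i=\{z_i,y_i\}$, for $1\le i\le k+1$, such that no block meets two of them and
\[
z_i\in T,\qquad y_i\in\Omega\setminus(T\cup P),\qquad\phi(y_i)<\phi(z_i).
\]
We make one such choice for each vertex $x$ as above.

\emph{The matching.}
Let $\tau\not\subset V$ be any cell with apex $x$.
Call $i$ \emph{idle} in $\tau$ if either $\varepsilon_i$ is a block of $\tau$, or $\{z_i\}$ is a block of $\tau$ and $y_i$ is vacant.
If some index is idle, take the least one, and match $\tau$ with the cell obtained by exchanging the blocks $\{z_i\}$ and $\varepsilon_i$.
This exchange does not alter the apex or the set of idle indices.
It also leaves the cell outside $V$, since $y_i\notin P$.
So it defines a matching.

If $i$ is not idle in $\tau$, then either the block containing $z_i$ has positive dimension, or $y_i$ is covered.
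In the second case the block containing $y_i$ has positive dimension, because $y_i\notin T$.
No block meets two of the $\varepsilon_i$, so a cell with no idle index has dimension at least $k+1$.
Thus every cell outside $V$ of dimension at most $k$ is matched.

\emph{Acyclicity.}
Consider a closed path that alternately goes up along a matched pair and down to a different facet.
Passing to a face either preserves the apex or strictly lowers the sum of $\phi$ over the apex, so the apex is constant along the path.
An idle index stays idle in a face with the same apex, so the least idle index is also constant; call it $i$.
After an upward step, the cell has $\varepsilon_i$ as a block.
So does each of its facets with the same apex, other than the one it is matched with.
Such a facet is matched downward, so the path cannot continue.
\end{proof}

\section{The descent}\label{descent section}
In this section, we prove Theorem~\ref{stability}.
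We lengthen $B$ one site at a time, and we show that each step is $k$-connected.
The induction passes through boxes with small dents, so we need a statement that allows for them.

\begin{defn}
A site $c$ of a region $\Omega$, at level $\ell$, is a \emph{tip} of $\Omega$ if $c+e_1\notin\Omega$ and $[\ell-1]\times K\subset\Omega$.
\end{defn}

Thus a cube at a tip is rightmost in its row, and every layer to its left is intact.
If $c$ is a tip of $\Omega$ at level at least $2$, then $c-e_1$ is a tip of $\Omega-c$.
For $-1\le j\le k$, put
\[
\delta_j:=2^{d+1}(k-j),\qquad\ell_j:=w-2(k-j)\ge1,
\]
and consider the following statement.

\begin{itemize}
\item[$(\mathcal S_j)$] Let $\Omega$ be a region with $\delta(\Omega)\le\delta_j$, and let $c$ be a tip of $\Omega$ at level at least $\ell_j$.
If $c\in P\subset\Omega$ and no site of $P$ has lower level than $c$, then $\big(DF_n(\Omega),V_n(\Omega;P)\big)$ is $j$-connected for all $n\le|B|-\gamma_d(k+1)^{d/(d-1)}$.
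\end{itemize}

The statement $(\mathcal S_{-1})$ holds trivially.
The rest follow from our descent lemma.

\begin{lem}\label{descent}
For $0\le j\le k$, the statement $(\mathcal S_{j-1})$ implies $(\mathcal S_j)$.
\end{lem}

The proof has three parts.
\begin{itemize}
\item Proposition~\ref{peel} discards the cells in which the cube at the tip moves sideways.
\item Proposition~\ref{slide} lowers the number of marked sites by one.
\item Proposition~\ref{square} uses a hole next to the tip to vacate it.
\end{itemize}
In all three, we fix $0\le j\le k$ and assume $(\mathcal S_{j-1})$.
Note that $\ell_{j-1}=\ell_j-2$, and that $\delta_{j-1}=\delta_j+2^{d+1}\ge\delta_j+2^d+3$.

\subsection{The rightmost cube}
Let $c$ be a tip of $\Omega$, and put $c'=c-e_1$.
Let $Z_n(\Omega;c)\subset DF_n(\Omega)$ be the subcomplex of cells in which $c$ is vacant or is covered by one of the blocks $\{c\}$ and $\{c',c\}$.

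\begin{prop}\label{peel}
Suppose that $\delta(\Omega)\le\delta_j+1$ and that the tip $c$ has level $\ell\ge\ell_j-1$.
Then $\big(DF_n(\Omega),Z_n(\Omega;c)\big)$ is $j$-connected.
If, in addition, $\big(DF_{n-1}(\Omega-c),DF_{n-1}(\Omega-c-c')\big)$ is $j$-connected, then so is $\big(DF_n(\Omega),DF_n(\Omega-c)\big)$.
\end{prop}

\begin{proof}
Since $c$ is a tip, the blocks in $\Omega$ that contain $c$ come in pairs
\[
F=\{\ell\}\times G,\qquad F^+=\{\ell-1,\ell\}\times G,
\]
where $G$ is a block in $K$.
We build $DF_n(\Omega)$ from $DF_n(\Omega-c)$ by attaching, for each label $a$ and in order of increasing $\dim G$, the subcomplex
\[
\big(F\times_aDF_{n-1}(\Omega-F)\big)\cup\big(F^+\times_aDF_{n-1}(\Omega-F^+)\big).
\]
This subcomplex is $G\times Y$, where $Y$ is the mapping cylinder of the inclusion
\[
\iota_G\colon DF_{n-1}(\Omega-F^+)\hookrightarrow DF_{n-1}(\Omega-F).
\]
It is attached along $\partial G\times Y\cup G\times Y_0$, where $Y_0$ is the free end of the cylinder, at level $\ell-1$.
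By (C2) and (C3), if $\iota_G$ is $i$-connected, then this step is $(i+\dim G)$-connected.

The region $\Omega-F^+$ is obtained from $\Omega-F$ by deleting the sites of $\{\ell-1\}\times G$ one at a time.
At the moment it is deleted, each is a tip at level $\ell-1\ge\ell_{j-1}$ of a region with defect at most $\delta_j+1+2^d$.
By $(\mathcal S_{j-1})$ and (C1), the map $\iota_G$ is $(j-1)$-connected.
So every step with $\dim G\ge1$ is $j$-connected.
The steps with $\dim G=0$ build exactly $Z_n(\Omega;c)$, and they are $j$-connected under the additional hypothesis.
\end{proof}

\subsection{Sliding a hole}
Next, we show that a marked site can be forgotten if one of its neighbors is also marked.

\begin{prop}\label{slide}
Suppose that $\delta(\Omega)\le\delta_j+2$ and that $t$ is a tip of $\Omega$ at level $\ell-1\ge\ell_{j-1}$.
Let $P$ be a set of sites of $\Omega$ in layer $\ell$, and let $s,s'\in P$ be adjacent.
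If $\big(DF_n(\Omega),V_n(\Omega;P\cup\{t\})\big)$ is $j$-connected, then so is $\big(DF_n(\Omega),V_n(\Omega;R)\big)$, where $R=(P-s)\cup\{t\}$.
\end{prop}

\begin{proof}
Write $V=V_n(\Omega;R)$, let $\varepsilon=\{s,s'\}$, and set
\[
W:=V\cup\bigcup_a\varepsilon\times_aDF_{n-1}(\Omega-\varepsilon).
\]
The subcomplexes in this union are disjoint for different labels $a$.
Each meets $V$ in
\[
\big(\{s\}\times_aDF_{n-1}(\Omega-\varepsilon)\big)\cup\big(\varepsilon\times_aV_{n-1}(\Omega-\varepsilon;R-s')\big),
\]
and it deformation retracts onto this intersection.
Hence $W$ deformation retracts onto $V$.

Let $W'=W\cup DF_n(\Omega-s)$.
In a cell of $W'$ that is not in $W$, the site $s$ is vacant and $s'$ is covered by a block of positive dimension.
So we obtain $W'$ from $W$ by attaching the subcomplexes $F\times_aDF_{n-1}(\Omega-s-F)$, where $s'\in F\subset\Omega-s$ and $\dim F\ge1$, in order of increasing $\dim F$.
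Each is attached along
\[
\big(\partial F\times_aDF_{n-1}(\Omega-s-F)\big)\cup\big(F\times_aV_{n-1}(\Omega-s-F;R\setminus F)\big).
\]
The block $F$ has no site below level $\ell-1$.
It does not contain $t$, since otherwise it would contain $t+e_1\notin\Omega$.
Thus $t\in R\setminus F$ is a tip of $\Omega-s-F$, and this region has defect at most $\delta_j+3+2^d$.
By $(\mathcal S_{j-1})$, (C2), and (C3), each step is $j$-connected, so $(W',W)$ is $j$-connected.

Now take a map $(D^i,S^{i-1})\to\big(DF_n(\Omega),V\big)$ with $i\le j$.
Relative to $S^{i-1}$, we can push it into $V_n(\Omega;P\cup\{t\})\subset W'$ by hypothesis, then into $W$, and then into $V$.
\end{proof}

\subsection{Vacating the tip}
A cube at a tip can leave it by moving left or by moving sideways.
The $2$-dimensional block spanned by these two moves lets us interpolate between them.

\begin{prop}\label{square}
Suppose that $\delta(\Omega)\le\delta_j+1$ and that $c$ is a tip of $\Omega$ at level $\ell\ge\ell_j-1$.
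Let $c'=c-e_1$, and let $s\in\Omega$ be adjacent to $c$ in layer $\ell$.
If $\big(DF_{n-1}(\Omega-c),V_{n-1}(\Omega-c;\{c',s\})\big)$ is $j$-connected, then so is $\big(DF_n(\Omega),DF_n(\Omega-c)\big)$.
\end{prop}

\begin{proof}
Let $s'=s-e_1$, let $S=\{c,c',s,s'\}\subset\Omega$, and put
\[
A_0=DF_{n-1}(\Omega-c),\qquad A_1=DF_{n-1}(\Omega-c-c'),\qquad A_2=DF_{n-1}(\Omega-c-s),
\]
\[
A_{12}=A_1\cap A_2,\qquad A_S=DF_{n-1}(\Omega-S).
\]
The pair $(A_0,A_1\cup A_2)$ is $j$-connected by hypothesis.
The site $s'$ is a tip of $\Omega-c-c'-s$ at level at least $\ell_{j-1}$, so $(A_{12},A_S)$ is $(j-1)$-connected by $(\mathcal S_{j-1})$.

Starting from $DF_n(\Omega-c)$, attach the following subcomplexes in turn, for each label $a$:
\begin{enumerate}
\item $\{c',c\}\times_aA_1$, along $\{c'\}\times_aA_1$;
\item $S\times_aA_S$, along the product of $A_S$ with the three sides of $S$ other than $\{c,s\}$;
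\item $\{c,s\}\times_aA_{12}$, along $\big(\partial\{c,s\}\times_aA_{12}\big)\cup\big(\{c,s\}\times_aA_S\big)$;
\item $\{c,s\}\times_aA_2$, along $\big(\{s\}\times_aA_2\big)\cup\big(\{c,s\}\times_aA_{12}\big)$;
\item $\{c\}\times_aA_0$, along $\{c\}\times_a(A_1\cup A_2)$.
\end{enumerate}
In each new cell, $c$ is covered by cube $a$, so different labels do not interfere.
Steps 1, 2, and 4 are homotopy equivalences.
Step 3 is $j$-connected by (C3), and Step 5 is $j$-connected by hypothesis.
Thus the resulting subcomplex $W$ is such that $\big(W,DF_n(\Omega-c)\big)$ is $j$-connected.

Steps 1 and 5 show that $W$ contains $Z_n(\Omega;c)$.
By Proposition~\ref{peel}, a map $(D^i,S^{i-1})\to\big(DF_n(\Omega),DF_n(\Omega-c)\big)$ with $i\le j$ can be pushed into $W$ relative to $S^{i-1}$.
From there it can be pushed into $DF_n(\Omega-c)$.
\end{proof}

\subsection{Proof of Theorem~\ref{stability}}
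We assemble these propositions into the descent lemma, and then we lengthen the box.

\begin{proof}[Proof of Lemma~\ref{descent}]
Let $\Omega_0$ be a region with $\delta(\Omega_0)\le\delta_j$, and let $c_0$ be a tip of $\Omega_0$ at level at least $\ell_j$.
Put
\[
\Omega=\Omega_0-c_0,\qquad c=c_0-e_1,\qquad c'=c_0-2e_1,
\]
and let $\ell\le w$ be the level of $c$.
Then $c$ is a tip of $\Omega$, the site $c'$ is a tip of $\Omega-c$, and $\Omega$ contains all of layer $\ell$.

Let $P$ be layer $\ell$ with $c$ removed.
Since $\delta(\Omega-c)\le\delta_j+2\le2^{d+1}(k+1)$, Lemma~\ref{layer lemma} shows that
\[
\big(DF_{n-2}(\Omega-c),\,V_{n-2}(\Omega-c;P\cup\{c'\})\big)
\]
is $j$-connected.
(If $n<2$, then $DF_{n-2}$ is empty and this is vacuous.)
The grid $K$ has dimension at least $2$ and all of its sides are at least $2$, so $P$ is connected under adjacency.
Choose a spanning tree of $P$, rooted at a neighbor $s$ of $c$.
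Using Proposition~\ref{slide}, delete leaves other than the root one at a time.
We find that
\[
\big(DF_{n-2}(\Omega-c),\,V_{n-2}(\Omega-c;\{c',s\})\big)
\]
is $j$-connected.
By Proposition~\ref{square}, so is $\big(DF_{n-1}(\Omega),DF_{n-1}(\Omega-c)\big)$.
By Proposition~\ref{peel}, so is $\big(DF_n(\Omega_0),DF_n(\Omega_0-c_0)\big)$.
This is $(\mathcal S_j)$ for the marked set $\{c_0\}$.

For a general marked set, we add sites one at a time.
Suppose that the conclusion holds for $R\ni c_0$, and let $y\in\Omega_0\setminus R$ have level at least that of $c_0$.
Then
\[
V_n(\Omega_0;R\cup\{y\})=V_n(\Omega_0;R)\cup DF_n(\Omega_0-y),
\]
and the two subcomplexes on the right intersect in $V_n(\Omega_0-y;R)$.
As $c_0$ is a tip of $\Omega_0-y$, the statement $(\mathcal S_{j-1})$ and (C2) show that $\big(V_n(\Omega_0;R\cup\{y\}),V_n(\Omega_0;R)\big)$ is $(j-1)$-connected.
The conclusion for $R\cup\{y\}$ follows from (C1).
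\end{proof}

\begin{proof}[Proof of Theorem~\ref{stability}]
By Lemma~\ref{descent}, the statement $(\mathcal S_k)$ holds.
Add the sites of layer $w+1$ to $B$ one at a time.
Each new site is a tip of a region with defect $0$, so $\big(DF_n(B^+),DF_n(B)\big)$ is $k$-connected.
By Proposition~\ref{discrete}, so is $\big(QF_n(B^+),QF_n(B)\big)$.

By symmetry, the same holds if we add a layer at either end of $B$ in any of the first $d-1$ directions.
The larger box again satisfies the hypotheses of the theorem, so we may repeat this.
Every compact subset of $QF_n(\mathbb S_{w_d})$ lies in the configuration space of one of the resulting boxes.
Hence $QF_n(B)\hookrightarrow QF_n(\mathbb S_{w_d})$ is $k$-connected.
Since $k\le(d-1)w_d-1$, Proposition~\ref{slab} completes the proof.
\end{proof}

\section{Unstable classes}\label{sharp section}
In this section, we prove Theorems~\ref{sharpness} and~\ref{main}.
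A short side prevents a class of $F_n(\R^d)$ from being realized, whereas a shortage of holes creates classes that die in $F_n(\R^d)$.

\subsection{A short side}
\begin{proof}[Proof of Theorem~\ref{sharpness}(i)]
We may assume that $w_d=h$.
Define $g\colon F_n(\R^d)\to(S^{d-1})^h$ by recording the directions of the vectors $z_{a+1}-z_1$ for $1\le a\le h$.
This map has a section: place $z_1$ at the origin, place $z_{a+1}$ at distance $a$ from it in the given direction, and fix the remaining points farther out.
So $g$ is surjective on $H_{(d-1)h}$.
On the other hand, $h+1$ cubes in $B$ cannot have their centers on a line parallel to $e_d$.
The restriction of $g$ to $QF_n(B)$ therefore misses $(e_d,\dots,e_d)$, and it is zero on $H_{(d-1)h}$.
\end{proof}

\subsection{Holes trapped in a corner}
In this subsection, we number the sites from $0$ in each direction.
We begin with a planar cycle.
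It is a version of the triangular tile of \cite{AKM}, and we give its construction because we need to know exactly how it meets one cell.

For $r\ge0$, let $R_r=\{0,\dots,r\}^2$ and $\Delta_r=\{(x,y)\in R_r\mid x+y\ge r\}$.
Place one labeled square at each site of $\Delta_r$.
Let $\sigma_r$ be the $r$-cell of $DF_{|\Delta_r|}(R_r)$ obtained by replacing the block $\{(x,r-x)\}$ with the edge $\{(x-1,r-x),(x,r-x)\}$ for each $1\le x\le r$.
Fix a short open arc $J\subset S^1$.

\begin{prop}\label{torus}
There is a map $f_r\colon(S^1)^r\to QF_{|\Delta_r|}(R_r)$ such that
\begin{enumerate}
\item[(a)] $f_r$ maps $\overline J^{\,r}$ homeomorphically onto $\sigma_r$, and
\item[(b)] if $\theta\notin J^r$, then $f_r(\theta)$ lies in a closed cell of the unit grid on $(\R^2)^{|\Delta_r|}$ that misses the interior of $\sigma_r$.
\end{enumerate}
\end{prop}

\begin{proof}
The case $r=0$ is trivial.
For $r\ge1$, the set $\Delta_r$ consists of a copy of $\Delta_{r-1}$ in the \emph{inner square} $R_{r-1}+(0,1)$, together with the right column of $R_r$.
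Call the $r+1$ squares in this column the \emph{train}.
The first $r-1$ coordinates of $\theta$ move the contents of the inner square by $f_{r-1}$.

The last coordinate runs through the following loop.
Translate the inner square, with its contents, by one unit down, then right, then up, and then left.
After each translation, advance the train $r$ sites counterclockwise along the perimeter of $R_r$, one square at a time, starting with the front square.
The train thus occupies the top row, the left column, the bottom row, and the right column in turn, and it never meets the inner square.
At the end of the loop, every square is back where it began.

The rear square of the train starts at $(r,0)$ and goes once around the perimeter.
The final move of the loop takes it from $(r-1,0)$ to $(r,0)$, and we parametrize the loop so that this move occupies $J$.
During this move, the inner square and the rest of the train are in their initial positions.
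This gives (a) by induction, and it gives (b) when $\theta_r\in J$.
If $\theta_r\notin J$, then the rear square is at a site or on some other edge of the perimeter, which gives (b) in the remaining case.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharpness}(ii)]
For a site $x$, let $|x|$ be the sum of its coordinates.
There are $\binom{p+d-1}{d}$ sites with $|x|\le p-1$, and $\binom{p+d-2}{d-1}$ of them have $|x|=p-1$.
Put
\[
\nu:=m-\binom{p+d-1}{d}<\binom{p+d-1}{d-1}\le(p+1)^{d-1}.
\]
Then $j=\binom{p+d-2}{d-1}+\nu<2(p+1)^{d-1}$.

\emph{The cycle.}
For each $y\in\Z_{\ge0}^{d-2}$ with $|y|\le p-1$, place a copy of $f_{p-|y|}$ in the planar square $R_{p-|y|}\times\{y\}$.
Since $h\ge2p+3$, the box also contains the $(p+1)^{d-1}$ disjoint planar squares
\[
\{p+1,p+2\}\times\{2i,2i+1\}\times\{y\},\qquad0\le i\le p,\quad y\in\{0,\dots,p\}^{d-2}.
\]
Place a copy of $f_1$ in $\nu$ of them, and put a stationary cube at every site outside the squares that we have used.
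There are exactly $m$ holes, and we obtain a map $f\colon(S^1)^j\to QF_n(B)$.
Let $\sigma$ be the $j$-cell of $DF_n(B)$ formed by the copies of the $\sigma_r$ and the stationary cubes.

\emph{The cocycle.}
The vacant sites of $\sigma$ are those with $|x|\le p-2$, and every block of $\sigma$ contains a site with $|x|\ge p$.
Hence no translate of a block by $\pm e_i$ is entirely vacant, so no block can be enlarged.
Thus $\sigma$ is a maximal cell, and collapsing the complement of its interior gives a map $q\colon DF_n(B)\to S^j$.

The map $\rho$ of Proposition~\ref{discrete} preserves closed grid cells.
By Proposition~\ref{torus}(b), the composite $q\rho f$ is constant outside $J^j$.
By Proposition~\ref{torus}(a), and because $\rho|_\sigma$ is homotopic to the identity through maps that preserve faces, $q\rho f$ has degree $\pm1$.

\emph{The kernel.}
At least one of the $(p+1)^{d-1}$ squares above is unused, so two stationary cubes sit at adjacent sites.
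Let $f'$ be obtained from $f$ by exchanging their labels.
The image of $\rho f'$ misses $\sigma$, so $f_*[(S^1)^j]-f'_*[(S^1)^j]$ is nonzero in $H_j\big(QF_n(B)\big)$.
In $F_n(\R^d)$, however, $f$ and $f'$ are homotopic.
Indeed, we may rotate the two centers through a half-turn about their midpoint.
They stay within $\ell^\infty$-distance $1/2$ of the two sites, so they meet no other center.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
\begin{proof}[Proof of Theorem~\ref{main}]
For the lower bound, let $k=\lfloor\mu/\gamma_d\rfloor-1$.
If $k\ge0$, then every side is at least $\gamma_d(k+1)$ and $m\ge\gamma_d(k+1)^{d/(d-1)}$, so $\kappa_n(B)\ge k$ by Theorem~\ref{stability}.
Since $\kappa_n(B)\ge0$ in any case,
\[
\kappa_n(B)+1\ge\max\{1,\lfloor\mu/\gamma_d\rfloor\}\ge\frac{\mu}{2\gamma_d}.
\]

If the map on homology is not an isomorphism in degree $j$, then $\kappa_n(B)\le j$.
It remains to find such a $j\le(2d)^d\mu$.
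If $m=0$, then $DF_n(B)$ consists of $n!\ge2$ points, and we take $j=0$.
If $\mu=h$, we take $j=(d-1)h$ by Theorem~\ref{sharpness}(i).

Finally, suppose that $\mu=m^{(d-1)/d}\ge1$, and let $p$ be as in Theorem~\ref{sharpness}(ii).
Then $p\ge1$ and $p^d\le d!\,m$, so $p+1\le2d\,m^{1/d}$.
If $h\ge2p+3$, then part (ii) provides a degree $j<2(p+1)^{d-1}\le(2d)^d\mu$.
Otherwise, part (i) provides the degree $(d-1)h\le2d(p+1)\le4d^2m^{1/d}\le(2d)^d\mu$.
\end{proof}

\section{Conjectures and future directions}\label{future}
Theorem~\ref{main} gives the order of magnitude of the stable range, but not its constants.
We close with three problems that our methods leave open.

Let $m_d(k)$ be the least integer such that, in every box whose sides are all sufficiently long, $\kappa_n(B)\ge k$ whenever there are at least $m_d(k)$ holes.
Theorem~\ref{stability}, together with Theorem~\ref{sharpness}(ii) for $m=\binom{p+d-1}{d}$, shows that
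\[
\left(\frac{((d-1)!)^{1/(d-1)}}{d}-o(1)\right)k^{d/(d-1)}\ \le\ m_d(k)\ \le\ \gamma_d(k+1)^{d/(d-1)}.
\]
A simplex in a corner appears to be the cheapest way to shield a given number of holes, so we expect the lower bound to be correct.

\begin{conj}
For $d\ge3$, the ratio $m_d(k)/k^{d/(d-1)}$ tends to $((d-1)!)^{1/(d-1)}/d$ as $k\to\infty$.
\end{conj}

Corollary~\ref{exact} requires all sides but one to be long, in part because each step of the descent moves the tip two layers to the left.

\begin{quest}
If $B=[h]^d$, $n>h$, and $m$ is at least a large multiple of $h^{d/(d-1)}$, is $\kappa_n(B)=(d-1)h-O(1)$?
\end{quest}

Lastly, our arguments depend on the fact that cubes tile the box, so that empty space can be counted in holes.

\begin{quest}
Is there an isoperimetric stable range for round balls in a box at positive density, after restricting to a suitable component of the configuration space?
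\end{quest}

\end{document}
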